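\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{sidconj}{Sidorenko's Conjecture}
\newtheorem*{forcconj}{Forcing Conjecture}
\newcommand{\dd}{\,\mathrm d}

\title{Edge Partitions, Adjoints, and Forcing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of graphs is forcing if its homomorphism densities characterize quasi-randomness.
Kiem, Parczyk, and Spiegel proved an adjoint theorem for graph substitutions and deduced forcing results for blow-ups, subdivisions, and graph products.
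We prove their theorem directly from a partition of the edge set and Fubini's theorem, with no auxiliary variables.
We also give short proofs of all five of their applications, and show that Cartesian and strong products with an arbitrary graph, bipartite or not, give rise to forcing families.
\end{abstract}

\section{Introduction}

Many inequalities between subgraph densities are proved by counting a small graph in an auxiliary host.
Let $v_G$ and $e_G$ be the numbers of vertices and edges of a graph $G$, and let $t(G,H)$ be the proportion of maps $V_G\to V_H$ that are homomorphisms from $G$ to $H$.
Much of the interest in such arguments comes from the following conjecture of Sidorenko~\cite{Sid} and of Erd\H{o}s and Simonovits~\cite{Sim}.

\begin{sidconj}
If $G$ is bipartite, then all graphs $H$ satisfy
\begin{equation}\label{eq:sid}
 t(G,H)\ge t(K_2,H)^{e_G}.
\end{equation}
\end{sidconj}

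A graph $G$ for which \eqref{eq:sid} always holds is called \emph{Sidorenko}.
We first recall the related notion of forcing and the earlier work on auxiliary hosts, and then state our results.

\subsection{History of forcing families and adjoints}

A sequence $(H_n)$ of graphs of increasing order is \emph{$p$-quasi-random} if $t(G,H_n)\to p^{e_G}$ for all graphs $G$.
A family $\mathcal F$ is \emph{forcing} if, for each $p\in(0,1)$, it suffices to check this for $G\in\mathcal F$.
A single graph $G$ is \emph{forcing} if $\{K_2,G\}$ is.
Chung, Graham, and Wilson~\cite{CGW} proved that $C_4$ is forcing, and a question of Skokan and Thoma~\cite{ST} led Conlon, Fox, and Sudakov~\cite{CFS} to the following statement.

\begin{forcconj}
All bipartite graphs other than forests are forcing.
\end{forcconj}

A recent preprint of OpenAI~\cite{OAI} presents a graph with $35$ vertices and $66$ edges as a counterexample to both conjectures.
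The results below concern operations that preserve the two properties, and they do not depend on the status of either conjecture.

Replacing the vertices and edges of a graph by fixed gadgets is adjoint to passing to a host whose vertices are the homomorphisms from the vertex gadget.
For the existence of homomorphisms, this is the theory of Pultr functors; see Foniok and Tardif~\cite{FT}.
Lov\'asz and Szegedy~\cite{LS} introduced adjoints for densities, and their Example~3.13 treats the substitution of edges alone.
Kim, Lee, and Lee~\cite{KLL} counted homomorphisms from Cartesian products by means of such an auxiliary host.
They showed that products with trees preserve the Sidorenko property, and Conlon, Kim, Lee, and Lee~\cite{CKLL} did the same for even cycles.
Reiher and Schacht~\cite{RS} obtained forcing families by substituting triangles for edges.

The closest earlier work is that of Kiem, Parczyk, and Spiegel~\cite{KPS}.
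Their main theorem~\cite[Theorem~2.4]{KPS} provides an adjoint for every substitution that has a part over each vertex, a part over each edge, and one constant part.
These parts overlap.
To avoid counting an edge weight twice, their proof enlarges the probability spaces by random thresholds, turns the weights into idempotent indicators, and finally integrates the thresholds out again.
We know of no other proof in this generality.

\subsection{Short proofs and new forcing families}

Our main result is a shorter proof of the full adjoint theorem, stated as Theorem~\ref{thm:adjoint} once the notation is in place.
We assign each edge to the smallest part containing it.
No weight is then repeated, and the adjoint identity becomes one application of Fubini's theorem.
Remark~\ref{rem:compare} compares the two proofs in detail.

The explicit form of the adjoint also shortens the applications.
Given graphs $G$ and $H$, consider three graphs on $V_G\times V_H$ in which each set $\{u\}\times V_H$ carries a copy of $H$.
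For $uv\in E_G$, we join $(u,i)$ to $(v,j)$ if $i=j$ in the \emph{box product} $G\Box H$, if $i=j$ or $ij\in E_H$ in the \emph{strong product} $G\boxtimes H$, and always in the \emph{lexicographic product} $G\circ H$.
The \emph{$m$-fold blow-up} is $G[m]=G\circ I_m$, where $I_m$ has $m$ vertices and no edges.

\begin{proposition}[{\cite[Proposition~1.1]{KPS}}]\label{prop:blowup}
Let $m\ge2$.
The graph $G[m]$ is forcing whenever $G$ is Sidorenko and $e_G\ge1$.
The family $\{G[m]\mid G\in\mathcal F\}$ is forcing whenever $\mathcal F$ is.
\end{proposition}

The next statement is stronger than its counterpart in~\cite{KPS}.

\begin{proposition}\label{prop:products}
Let $H$ be any graph with at least one vertex, and let $*\in\{\Box,\boxtimes,\circ\}$.
If $\mathcal F$ is a forcing family, then so is $\{G*H\mid G\in\mathcal F\}\cup\{H\}$.
\end{proposition}

For $\Box$ and $\boxtimes$, and for bipartite $H$ without isolated vertices, this is~\cite[Propositions~1.2 and~1.3]{KPS}.
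The proof there folds $H$ onto an edge and uses Lebesgue points to evaluate the adjoint on the resulting null set.
We compare the supports of marginal distributions instead, which is shorter and needs no bipartition.
For instance, $\{K_r,K_{2r},C_4\boxtimes K_r\}$ is forcing for every $r\ge1$.

The \emph{$k$-subdivision} of a graph has a path with $k$ internal vertices in place of each edge.

\begin{proposition}[{\cite[Proposition~1.4]{KPS}}]\label{prop:subdivision}
For each $k\ge1$, the $k$-subdivisions of the members of a forcing family form a forcing family.
\end{proposition}

Finally, $G$ \emph{dominates} $K$, written $G\succeq K$, if $t(G,H)^{e_K}\ge t(K,H)^{e_G}$ for all $H$; see~\cite{CL}.
This relation is transitive on graphs with at least one edge, and it holds trivially when $K$ is edgeless.
The hypercubes are $Q_0=K_1$ and $Q_{n+1}=K_2\Box Q_n$.

\begin{proposition}[{\cite[Proposition~1.5]{KPS}}]\label{prop:triple}
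Suppose that $G$ and $F$ are Sidorenko, that $e_G,e_F\ge1$, and that $Q_{n+2}\succeq F$, where $n\ge0$.
Then $G\Box F\Box Q_n$ is forcing.
\end{proposition}

We derive this by iterating one domination lemma.
Hatami's theorem that hypercubes are weakly norming~\cite{Hat}, on which the original proof relies, is not needed.
Apart from standard analysis and the translation between graphs and graphons, the only result we use without proof is that $C_4$ is forcing.

\medskip
\noindent\textbf{Outline.}
The adjoint theorem and the first half of Proposition~\ref{prop:blowup} are in Section~\ref{sec:adjoint}.
We treat Proposition~\ref{prop:triple} in Section~\ref{sec:triple} and the statements on families in Section~\ref{sec:families}.
Section~\ref{sec:hyper} carries the theorem over to hypergraphs, and Section~\ref{sec:remarks} closes with an example and a question.

\section{The adjoint theorem}\label{sec:adjoint}

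A \emph{graphon} on a probability space $\Omega$ is a symmetric measurable map $W\colon\Omega^2\to[0,1]$.
By default $\Omega=[0,1]$, and cubes $[0,1]^k$ carry Lebesgue measure $\mathcal L$ on their Borel sets.
A \emph{vertex-colored graphon} is a pair $(W,f)$ with $f\colon\Omega\to[0,1]$ measurable.
We put
\[
 t(G,(W,f))=\int_{\Omega^{V_G}}\prod_{u\in V_G}f(y_u)\prod_{uv\in E_G}W(y_u,y_v)\dd y
 \qquad\text{and}\qquad t(G,W)=t(G,(W,1)).
\]
The applications use two standard facts~\cite{Lov}, neither of which depends on the choice of $\Omega$.
Sidorenko and domination inequalities extend from finite hosts to graphons.
A family $\mathcal F$ is forcing exactly when, for every $p\in(0,1)$ and every graphon $W$, the equations $t(G,W)=p^{e_G}$ for $G\in\mathcal F$ imply $W=p$ almost everywhere.

We use the notion of adjoint from~\cite[Definition~2.1]{KPS}.

\begin{definition}
A map $L$ from graphs to graphs is a \emph{left adjoint} if for every graphon $W$ there are a measure space $(Z,\mu)$ with $\mu(Z)\le1$ and a measurable family $(R(W)_x,f_x)_{x\in Z}$ of vertex-colored graphons such that every graph $H$ satisfies
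\begin{equation}\label{eq:adjoint}
 t(L(H),W)=\int_Z t(H,(R(W)_x,f_x))\dd\mu(x).
\end{equation}
\end{definition}

Fix integers $a,b,c\ge0$ and a graph $F$ on $A\sqcup A'\sqcup B\sqcup C$, where $A=\{1\}\times[a]$, $A'=\{2\}\times[a]$, $|B|=b$, and $|C|=c$.
We call $F$ \emph{symmetric} if some automorphism $\sigma$ exchanges $(1,i)$ with $(2,i)$ for all $i\in[a]$ and fixes $C$ pointwise.
It may permute $B$.

For symmetric $F$, the graph $L_{F,a,b,c}(H)$ has as its vertices the set $C$, a copy $A_u$ of $[a]$ for each $u\in V_H$, and a copy $B_{uv}$ of $B$ for each $uv\in E_H$.
It is the union of $F[C]$, a copy of $F[C\cup A]$ on each $C\cup A_u$, and a copy of $F$ on each $C\cup A_u\cup A_v\cup B_{uv}$.
Here the edges of $H$ are oriented arbitrarily; by symmetry, the choice does not affect the isomorphism type.

\begin{theorem}[{\cite[Theorem~2.4]{KPS}}]\label{thm:adjoint}
For all $a,b,c\ge0$ and every symmetric $F$, the map $L=L_{F,a,b,c}$ is a left adjoint.
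If $C$ is independent in $F$, then $\mu(Z)=1$ for every graphon $W$.
\end{theorem}

\begin{proof}
Let $E_0$ consist of the edges of $F$ inside $C$, let $E_1$ consist of the other edges inside $C\cup A$, and let $E_2$ consist of the edges inside neither $C\cup A$ nor $C\cup A'$.
Assign variables $x\in[0,1]^c$, $y,z\in[0,1]^a$, and $w\in[0,1]^b$ to $C$, $A$, $A'$, and $B$, respectively, and let $W_j$ be the product of the values of $W$ along the edges in $E_j$.
With $Z=[0,1]^c$, define
\begin{equation}\label{eq:explicit}
 \mathrm d\mu(x)=W_0(x)\dd x,\qquad
 f_x(y)=W_1(x,y),\qquad
 R(W)_x(y,z)=\int W_2(x,y,z,w)\dd w.
\end{equation}
The functions in \eqref{eq:explicit} are jointly measurable with values in $[0,1]$.
Hence $\mu(Z)\le1$, with equality if $E_0=\emptyset$.
Since $\sigma$ preserves $E_2$, we have $W_2(x,z,y,w)=W_2(x,y,z,w\circ\sigma)$, so $R(W)_x$ is symmetric.

The edge set of $L(H)$ is the disjoint union of $E_0$, one copy of $E_1$ for each $u\in V_H$, and one copy of $E_2$ for each $uv\in E_H$.
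Indeed, an edge in the copy over $u$ lies in $C\cup A_u$ and meets $A_u$, whereas an edge in the copy over $uv$ meets $B_{uv}$ or both of $A_u$ and $A_v$.
Therefore
\[
 t(L(H),W)=\int W_0(x)\prod_{u\in V_H}W_1(x,y_u)\prod_{uv\in E_H}W_2(x,y_u,y_v,w_{uv})\dd w\dd y\dd x.
\]
Each $w_{uv}$ occurs in just one factor.
Integrating over these variables first gives \eqref{eq:adjoint}.
\end{proof}

\begin{remark}\label{rem:compare}
For $a=1$ and $c=0$, formula \eqref{eq:explicit} is that of~\cite[Example~3.13]{LS}.
For $b=c=0$, it appears in the proof of~\cite[Lemma~4.3]{KPS} as a simplified form of the threshold construction.
The three classes of edges also occur in~\cite{KPS}, in the last step of verifying that construction.
Our observation is that these classes can serve as the definition of the adjoint for all $a,b,c$.
The thresholds, the indicators, the idempotence identity, and the tracking of shared thresholds then all disappear.
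The index space has dimension $c$ in place of $c+\binom c2$, and the vertex space has dimension $a$ in place of $a+ac+\binom a2$.
\end{remark}

The Sidorenko preservation result~\cite[Corollary~2.5]{KPS} follows as it does there.

\begin{corollary}\label{cor:sid}
If $F[C\cup A]$ is edgeless and $G$ is Sidorenko, then $e_{L(G)}=e_Ge_F$ and $t(L(G),W)\ge t(F,W)^{e_G}$ for every $W$.
In particular, $L(G)$ is Sidorenko if $F$ is.
\end{corollary}

\begin{proof}
Here $E_0=E_1=\emptyset$, so $\mu=\mathcal L$ and $f_x=1$.
By Jensen's inequality and $L(K_2)=F$,
\[
 t(L(G),W)=\int t(G,R(W)_x)\dd x\ge\int t(K_2,R(W)_x)^{e_G}\dd x\ge t(F,W)^{e_G}.\qedhere
\]
\end{proof}

The density $t(K_{k,m},W)$ is the $m$-th moment of $\int\prod_{i\le k}W(y_i,z)\dd z$.
Thus $t(K_{k,m},W)^{1/(km)}$ is non-decreasing in $m$, and likewise in $k$.
This gives the familiar relations
\begin{equation}\label{eq:complete}
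 K_{m,m}\succeq C_4\succeq K_2\qquad(m\ge2).
\end{equation}
Any graph $G\succeq C_4$ with $e_G\ge1$ is Sidorenko and forcing.
Indeed, $t(G,W)^{1/e_G}\ge t(C_4,W)^{1/4}\ge t(K_2,W)$, and equality for $G$ implies equality for the forcing graph $C_4$.
Corollary~\ref{cor:sid} with $F=K_{m,m}$, $a=m$, and $b=c=0$ gives $G[m]\succeq K_{m,m}\succeq C_4$ for Sidorenko $G$.
This proves the first half of Proposition~\ref{prop:blowup}.

In the next two sections $c=0$ and $a\ge1$, so we omit $x$.
Write $\tilde F=F[A]$ and $d=|E_2|$.
If $t(\tilde F,W)=\int f$ is positive, let $\nu$ be the probability measure on $[0,1]^a$ with density $f/t(\tilde F,W)$, and let $U$ be $R(W)$ regarded as a graphon on $([0,1]^a,\nu)$.
The adjoint identity and the edge partition then read
\begin{equation}\label{eq:normal}
 t(L(G),W)=t(\tilde F,W)^{v_G}\,t(G,U)
 \qquad\text{and}\qquad
 e_{L(G)}=v_Ge_{\tilde F}+de_G.
\end{equation}
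For $*\in\{\Box,\boxtimes,\circ\}$, the choice $F=K_2*H$ with $a=v_H$ and $b=0$ gives $L(G)=G*H$ and $\tilde F=H$.

\section[Proof of the triple product proposition]{Proof of Proposition~\ref{prop:triple}}\label{sec:triple}

When a domination inequality is transported through \eqref{eq:normal}, a power of $t(H,W)$ is left over.
Cancelling this power is the idea behind~\cite[Section~3]{KPS}; compare also~\cite[Section~4]{CKLL}.
We carry out the cancellation once, in a form that can be iterated.

\begin{lemma}\label{lem:box}
Let $G\succeq K$, where $e_G/v_G\ge e_K/v_K>0$, and let $H$ have at least one vertex.
If $K\Box H\succeq H$, then $G\Box H\succeq K\Box H$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
For every $k\ge0$ and every Sidorenko graph $S$ of minimum degree at least $1$, we claim that
\begin{equation}\label{eq:cubes}
 Q_{k+1}\succeq Q_k\qquad\text{and}\qquad S\Box Q_k\succeq Q_{k+1}.
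\end{equation}
The first relation is trivial for $k=0$.
For any $k$, it implies the second by Lemma~\ref{lem:box} with $(S,K_2,Q_k)$ in the role of $(G,K,H)$.
The second, for $S=C_4$, is the first with $k+1$ in place of $k$.
So \eqref{eq:cubes} follows by induction.

Suppose that neither $G$ nor $F$ has an isolated vertex.
By \eqref{eq:cubes}, we have $G\Box Q_n\succeq Q_{n+1}$ and $Q_{n+1}\Box F\succeq Q_{n+2}\succeq F$.
All degrees in $G\Box Q_n$ are at least $n+1$, while $Q_{n+1}$ is $(n+1)$-regular.
Hence Lemma~\ref{lem:box} applies to $(G\Box Q_n,Q_{n+1},F)$, and
\[
 G\Box Q_n\Box F\succeq Q_{n+1}\Box F\succeq Q_{n+2}\succeq\dots\succeq Q_2=C_4.
\]
The triple product is therefore Sidorenko and forcing.

In general, let $G'$ and $F'$ be the graphs left after removing isolated vertices.
Then $G\Box F\Box Q_n$ consists of $G'\Box F'\Box Q_n$ together with disjoint copies of $G'\Box Q_n$, $F'\Box Q_n$, and $Q_n$.
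These extra graphs are Sidorenko by \eqref{eq:cubes}.
Densities multiply over disjoint unions, so at positive edge density, equality in Sidorenko's inequality for the union implies equality for the forcing graph $G'\Box F'\Box Q_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Put $h=t(H,W)$, $s=t(K\Box H,W)^{1/e_{K\Box H}}$, and $\theta=e_G/e_K$.
We may assume $s>0$, and then $h>0$ because $H$ is a subgraph of $K\Box H$.
The hypotheses give $h\le s^{e_H}$ and $v_G-\theta v_K\le0$.
Applying \eqref{eq:normal} to both $G$ and $K$, we obtain
\begin{align*}
 t(G\Box H,W)=h^{v_G}t(G,U)\ge h^{v_G}t(K,U)^\theta
 &=h^{v_G-\theta v_K}\,s^{\theta(v_Ke_H+e_Kv_H)}\\
 &\ge s^{v_Ge_H+e_Gv_H}=s^{e_{G\Box H}}.\qedhere
\end{align*}
\end{proof}

\section{Adjoints and forcing families}\label{sec:families}

As in~\cite{KPS}, we show that $R(W)$ is constant and then recover $W$ from it.
For the first step, \eqref{eq:normal} takes the place of the zero sets used there.

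\begin{lemma}\label{lem:transfer}
Let $L=L_{F,a,b,0}$ with $a,d\ge1$, let $\mathcal F$ be forcing, and let $p\in(0,1)$.
Suppose that $t(K,W)=p^{e_K}$ for all $K\in\{L(G)\mid G\in\mathcal F\}\cup\{\tilde F\}$.
Then $R(W)=p^d$ almost everywhere on $\{f>0\}^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $t(G,U)=(p^d)^{e_G}$ for all $G\in\mathcal F$.
Thus $U=p^d$ almost everywhere with respect to $\nu\times\nu$.
\end{proof}

For subdivisions, the second step is a version of the operator argument in~\cite{KPS}.

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
Let $F$ be the path with $\ell=k+1$ edges, with its ends forming $A$ and $A'$ and its interior forming $B$.
Then $\tilde F=K_1$ and $f=1$.
Moreover, $R(W)$ is the kernel of $T^\ell$, where $T$ is the self-adjoint operator on $L^2[0,1]$ with kernel $W$.
Suppose that the subdivided graphs have the same densities in $W$ as in the constant graphon $p\in(0,1)$.
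Lemma~\ref{lem:transfer} gives $T^\ell=p^\ell P$, where $P$ is the orthogonal projection onto the constants.

From $\|Tg\|^2=\langle T^2g,g\rangle$ we get $\ker T=\ker T^2$, and hence $\ker T=\ker T^\ell=\ker P$.
So $T=TP$, and self-adjointness gives $T=PT=PTP$.
Thus $W$ is almost everywhere constant, and its value is $p$ because $T^\ell=p^\ell P$.
\end{proof}

One lemma supplies the second step for blow-ups and for all three products.

\begin{lemma}\label{lem:rigid}
Let $a\ge1$ and $b=c=0$, and suppose that $(1,i)$ and $(2,i)$ are adjacent in $F$ for every $i\in[a]$.
Let $p\in(0,1)$.
If $t(\tilde F,W)=p^{e_{\tilde F}}$ and $R(W)=p^d$ almost everywhere on $\{f>0\}^2$, then $W=p$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:products} and the second half of Proposition~\ref{prop:blowup}]
The graph $F=K_2*H$ contains the required matching, so Lemmas~\ref{lem:transfer} and~\ref{lem:rigid} together give Proposition~\ref{prop:products}.
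For blow-ups, take the lexicographic product with $H=I_m$.
This graph can be left out of the family because its density is always $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We disregard null sets throughout.
By \eqref{eq:explicit}, $f(y)$ is a product of $e_{\tilde F}$ values $W(y_i,y_j)$ with $i\ne j$, and $R(W)(y,z)$ is a product of $d$ values $W(y_i,z_j)$.

Let $X_i\subseteq[0,1]$ be the set on which the $i$-th marginal density of $\nu$ is positive.
Then $\mathcal L(X_i)>0$, and $\nu$ is concentrated on $X_1\times\dots\times X_a$.
Sample $y$ and $z$ independently from $\nu$.
Almost surely $W(y_i,z_i)>0$, as this is a factor of $R(W)(y,z)=p^d$.
The pair $(y_i,z_i)$ has positive density on $X_i^2$, so $W>0$ on $X_i^2$.
Consequently
\[
 X_i^a\subseteq\{f>0\}\subseteq X_1\times\dots\times X_a\qquad\text{for every }i\in[a].
\]
It follows that $X_i\subseteq X_j$ for all $i,j$.
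So all the $X_i$ equal one set $X$, and $\{f>0\}=X^a$.

Suppose that the symmetric set $Y=X^2\cap\{W>p\}$ has positive measure.
Then $t(K_{a,a},\mathbf 1_Y)>0$, trivially for $a=1$ and by \eqref{eq:complete} otherwise.
That is, on a subset of $X^a\times X^a$ of positive measure, all pairs $(y_i,z_j)$ lie in $Y$.
On this subset $R(W)>p^d$, a contradiction.
The same argument excludes $X^2\cap\{W<p\}$, so $W=p$ on $X^2$.
Finally,
\[
 p^{e_{\tilde F}}=t(\tilde F,W)=\int_{X^a}f=p^{e_{\tilde F}}\mathcal L(X)^a,
\]
and therefore $\mathcal L(X)=1$.
\end{proof}

The last paragraph proves an easy bipartite case of a known principle: a graphon with a constant positive edge product is constant.
See Janson~\cite{Jan} and Li and Liu~\cite{LL} for more general forms.

\section{Extension to hypergraphs}\label{sec:hyper}

Kiem, Parczyk, and Spiegel~\cite[Section~5]{KPS} expect their theorem to hold for hypergraph gadgets, but leave the formalism undeveloped.
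With \eqref{eq:explicit}, no new formalism is needed.
Let $F$ be a symmetric $r$-uniform hypergraph on $A\sqcup A'\sqcup B\sqcup C$.
For a graph $H$, define the $r$-uniform hypergraph $L(H)$ as in Section~\ref{sec:adjoint}.
The host is now a symmetric measurable function $W\colon[0,1]^r\to[0,1]$, and densities have one factor of $W$ for each hyperedge.
Finite hosts are included as step functions.

The proofs of Theorem~\ref{thm:adjoint} and Corollary~\ref{cor:sid} never use that the edges of $F$ have size two.
Both statements therefore hold in this setting with the same proofs, and each $R(W)_x$ is still an ordinary graphon.

In particular, let $F$ be a single hyperedge and $c=0$.
For $a=1$ and $b=r-2$, we recover the theorem of Nie and Spiro~\cite{NS} that loose expansions of Sidorenko graphs are Sidorenko.
For even $r$, the choice $a=r/2$ and $b=0$ gives the statement on even expansions anticipated in~\cite{KPS}.

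\section{Concluding Remarks}\label{sec:remarks}

Lemma~\ref{lem:rigid} allows any $\tilde F$ but asks for a matching between $A$ and $A'$.
In contrast, \cite[Lemma~4.3]{KPS} asks for a bipartite $\tilde F$ and a single edge between these sets.
Both cover the gadgets needed in~\cite{KPS}, and the two restrictions cannot be dropped together.

To see this, let $\tilde F=K_3\sqcup K_2$, and let the only edge between $A$ and $A'$ join a vertex of the triangle to its copy.
Put $p=1/62$.
Let $W$ equal $p$ on $[0,\frac12]^2$, equal $1$ between the two halves of $(\frac12,1]$, and vanish elsewhere.
Then $t(K_2,W)=p/4+1/8=8p$, and all triangles lie in $[0,\frac12]$.
Hence every graph $G$ satisfies
\[
 t(L(G),W)=(p^3/8)^{v_G}(8p)^{v_G}p^{e_G}=p^{e_{L(G)}},
\]
although $W$ is not constant.
Which symmetric graphs $F$ have the property that $\{L(G)\mid G\in\mathcal F\}\cup\{L(K_1)\}$ is forcing for every forcing family $\mathcal F$?

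\section*{Declaration of AI use}

The arguments and the text of this note were produced by an AI system, starting from~\cite{KPS}.

\end{document}
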